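\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\bar{u}}
\newcommand{\bU}{\bar{U}}

\title{\bf Convergence of the central difference scheme\\ at large cell Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the energy conserving central scheme with linear viscosity, applied to Burgers' equation or a similar convex conservation law, converges to the entropy solution at every cell Reynolds number, with no assumption on the size of the numerical solution. If the viscosity $\ep$ is raised at large amplitudes, convergence past shocks holds exactly when $\ep/h^2\to\infty$, where $h$ is the mesh size.
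\end{abstract}

\tableofcontents

\section{Introduction}

We ask how little viscosity a central difference scheme needs in order to capture shocks, and we study this question through the Hamilton-Jacobi equation for the primitive of the numerical solution.

\subsection{Central scheme with small viscosity}

Let $\T:=\R/\Z$ and let $\bu$ be the entropy solution of
\begin{equation}\label{CL}
\bu_t+f(\bu)_x=0\quad\mbox{in }(0,T)\times\T,\qquad \bu(0,\cdot)=u_0\in L^\infty(\T),
\end{equation}
where $0<c_0\le f''\le c_1$. The main example is Burgers' equation, $f(u)=u^2/2$. On the grid with mesh size $h=1/N$, consider the semi-discrete scheme
\begin{equation}\label{scheme0}
\frac{du_j}{dt}+\frac{F(u_j,u_{j+1})-F(u_{j-1},u_j)}{h}=\ep\,\frac{u_{j+1}-2u_j+u_{j-1}}{h^2},\qquad j\in\Z/N\Z,
\end{equation}
with the central flux
$$F(\alpha,\beta):=\int_0^1f(\alpha+s(\beta-\alpha))\,ds.$$
For Burgers' equation, $F=(\alpha^2+\alpha\beta+\beta^2)/6$. The scheme is the piecewise linear Galerkin method with lumped mass for the viscous equation. For $\ep=0$ it conserves the energy $\sum_jhu_j^2$.

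The scheme is monotone on the range of $u_0$ if the cell Reynolds number
$$\mathrm{Re}:=\frac{h\,\|f'(u_0)\|_{L^\infty}}{\ep}$$
is at most $2$. For large Re, each shock carries a train of oscillations on the scale of the grid. The maximum principle and the decay of the total variation are lost, and the energy is the only convex quantity known to decrease. It gives nothing better than $|u_j|\le Ch^{-1/2}$. The problem is to decide whether the scheme still converges to $\bu$ and, if so, how small $\ep$ may be.

Our answer is that {\it convergence requires neither monotonicity nor an assumed bound on the numerical solution, and that the critical size of the viscosity is $h^2$.} More precisely, there is $\kappa\in(0,1]$, depending only on $c_0,c_1$, for which the following holds as $h,\ep\to0$:
\begin{itemize}
\item If $\ep/h^{1+\kappa/2}\to\infty$, then \eqref{scheme0} converges to $\bu$ in $C([0,T];L^2)$ for every $u_0$. Thus Re may be any fixed number, and may even grow like a power of $1/h$.
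\item The weaker condition $\ep/h^2\to\infty$ suffices if the numerical solutions are bounded in $L^4$. If $\ep/h^2$ is bounded and $\bu$ loses energy, the scheme does not converge to $\bu$ in $L^2$.
\item Suppose that $\ep=o(h)$ and that the viscosity is increased in proportion to $u^2$ where $|u|$ exceeds an arbitrary fixed level. If $\bu$ loses energy, the scheme converges to $\bu$ in $L^4$ if and only if $\ep/h^2\to\infty$. No bound on the numerical solution is assumed.
\end{itemize}
One case is not settled. For constant viscosity with $h^2\ll\ep\lesssim h^{1+\kappa/2}$, we do not know whether the integrability assumption can be dropped. We also make no attempt to compute $\kappa$.

Section 2 derives an estimate for a truncated fourth moment, which takes the place of the maximum principle. Section 3 turns it into a convergence criterion for general viscosity coefficients. Section 4 deduces the three statements above.

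\subsection{Cell Reynolds number and related literature}

The flux $F$ is that of Zabusky-Kruskal \cite{ZK} for Burgers' equation. It is the basic entropy conservative flux in the theory of Tadmor \cite{T1}, \cite{T2}, where any nonnegative viscosity added to it yields a discrete energy inequality. Without viscosity, central schemes behave like dispersive equations and develop oscillations that do not disappear with $h$; see Lax \cite{Lax} and Goodman-Lax \cite{GL}. With enough viscosity for monotonicity, convergence is classical; see Crandall-Majda \cite{CM} and Osher \cite{Osher}.

Between these two regimes, convergence proofs have followed two routes. One is to assume that the numerical solutions are uniformly bounded and to apply the compensated compactness of Tartar \cite{Tartar}, as in Johnson-Szepessy \cite{JS} and Chatterjee-Fjordholm \cite{CF}. The other is to build a stronger nonlinear stabilization into the method, as in Johnson-Szepessy-Hansbo \cite{JSH} and, recently, Wei-Shu \cite{WS}. We know of no earlier convergence proof for \eqref{scheme0} past shocks at large Re that does not assume a bound. Some convexity is needed, since for nonconvex fluxes schemes with a single entropy inequality may produce nonclassical shocks (Hayes-LeFloch \cite{HL}).

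The modified equation of \eqref{scheme0} resembles the KdV-Burgers equation with viscosity $\ep$ and dispersion $\delta\sim h^2$. A bounded cell Reynolds number corresponds to the regime $\delta=O(\ep^2)$ of Schonbek \cite{Sch}; see also Chen-Eun-Kang-Shen \cite{CEKS} for oscillatory shocks in that regime. Our threshold corresponds to the regime $\delta=o(\ep)$, in which Perthame-Ryzhik \cite{PR} proved the convergence of traveling waves.

The proof draws on the following earlier ideas. Panov \cite{Panov} and De Lellis-Otto-Westdickenberg \cite{DOW} showed that, for convex fluxes, one entropy inequality selects the entropy solution. Our Proposition \ref{HJlimit} adapts the method of \cite{DOW}, which shows that the primitive is a viscosity solution by averaging over sublevel sets. The quartic quantity in Lemma \ref{quartic} comes from compensated compactness; see also Golse-Perthame \cite{GP}. Under an assumed uniform bound, these tools already lead to the condition $\ep/h^2\to\infty$. The difficulty addressed here is the absence of such a bound.

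We overcome it with the Lipschitz truncation of Acerbi-Fusco \cite{AF}. We use it in the manner of Lewis \cite{Lewis} and Kinnunen-Lewis \cite{KL}, who obtained estimates slightly below the natural exponent for elliptic and parabolic systems. The small gain in the exponent is our $\kappa$.

\section{Energy and Hamilton-Jacobi equation on grid}

In this section the mesh size is fixed. We write the scheme as a Hamilton-Jacobi equation and an energy balance that share one error term. Then we test the energy balance with a truncation of the primitive.

Set $Q:=[0,T]\times\T$ and $I_j:=[jh,(j+1)h)$. We allow variable viscosity and consider a $C^1$ solution of
\begin{equation}\label{scheme}
\begin{aligned}
&h\frac{du_j}{dt}+\F_{j+1/2}-\F_{j-1/2}=0,\\
&\F_{j+1/2}:=F(u_j,u_{j+1})-\ep_{j+1/2}(t)\frac{u_{j+1}-u_j}{h},
\end{aligned}
\end{equation}
under the following conditions:
\begin{enumerate}
\item[(A1)] $f\in C^2(\R)$ and $0<c_0\le f''\le c_1$,
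\item[(A2)] $u_0\in L^\infty(\T)$, and $u_j(0)$ is the average of $u_0$ over $I_j$,
\item[(A3)] the functions $\ep_{j+1/2}\ge0$ are continuous, $\ep^\ast_h:=\max_{j,t}\ep_{j+1/2}(t)\le1$, and $\ep^\ast_h\to0$ as $h\to0$.
\end{enumerate}
The coefficients may have been chosen in terms of the solution itself. Let $u^h(t,x):=u_j(t)$ for $x\in I_j$. We measure oscillations on the scale of the grid by
\begin{equation}\label{Theta}
\Theta_h(s):=\int_0^T\sum_jh\,(1+|u_j|+|u_{j+1}|)^s(u_{j+1}-u_j)^2\,dt,\qquad 0\le s\le2.
\end{equation}

In Sections 2 and 3 we assume $\int_\T u_0\,dx=0$ and $f(0)=0$. This is no restriction. If $m$ is the mean of $u_0$, we replace $u_j$ by $u_j-m$ and $f$ by $f(\cdot+m)-f(m)$. This preserves \eqref{scheme} and (A1)--(A3), and changes $\Theta_h(s)$ only by a bounded factor.

The letter $C$ denotes constants that depend only on $c_0,c_1$. The letter $C_0$ denotes constants that may also depend on $f,u_0,T$. The index $h$ is often omitted, and $\iint$ means integration over $Q$ unless another set is shown.

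\subsection{Balance of energy}

Let $\F(t,\cdot)$ be the continuous function that is affine on each $I_j$ and equals $\F_{j-1/2}$ at $x=jh$. Then $u_t+\F_x=0$. Introduce the following functions and measure:
\begin{align*}
&e:=\F-f(u),\qquad q(u):=\int_0^usf'(s)\,ds,\\
&a:=1+|f'(0)|+|u_{j-1}|+|u_j|+|u_{j+1}|\quad\mbox{on }I_j,\\
&\omega:=|u_{j+1}-u_j|+|u_j-u_{j-1}|\quad\mbox{on }I_j,\\
&\mu:=\sum_j\ep_{j+1/2}(t)\frac{(u_{j+1}-u_j)^2}{h}\,dt\otimes\delta_{(j+1)h}.
\end{align*}
We split $e=e_c+e_v$, where $e_v$ is the piecewise affine interpolation of the viscous fluxes $-\ep_{j+1/2}(u_{j+1}-u_j)/h$. Since $|f'(s)|\le|f'(0)|+c_1|s|$, we have
\begin{equation}\label{pointwise}
\omega\le2a,\qquad |e_c|\le Ca\omega,\qquad |f(u)|\le Ca^2,\qquad |q(u)|\le Ca^3.
\end{equation}
If $|u_{j+1}-u_j|\ge|u_j-u_{j-1}|$, then $\omega\le2|u_{j+1}-u_j|$ on $I_j$ and $|u_{j-1}|\le2|u_j|+|u_{j+1}|$. The opposite case is symmetric. Hence
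\begin{equation}\label{aTheta}
\iint a^s\omega^2\le C_0\Theta_h(s),\qquad 0\le s\le2.
\end{equation}

\begin{Lemma}\label{energy}
For every Lipschitz function $V$ on $Q$,
\begin{equation}\label{test}
\iint\Big\{V_t\frac{u^2}{2}+V_x\big(q(u)+ue\big)\Big\}=\Big[\int_\T V\frac{u^2}{2}\,dx\Big]_{t=0}^{t=T}+\int_QV\,d\mu.
\end{equation}
Moreover, for $0\le t\le T$,
\begin{equation}\label{balance}
\tfrac12\|u(t)\|_{L^2}^2+\mu([0,t]\times\T)=\tfrac12\|u(0)\|_{L^2}^2\le\tfrac12\|u_0\|_{L^2}^2.
\end{equation}
In particular, $\|a(t)\|_{L^2}\le C_0$ and $\iint e_v^2\le C_0\ep^\ast_h$.
\end{Lemma}

\begin{proof}
Let $\Psi(u):=\int_0^uf(s)\,ds$, so that $q(u)+ue=u\F-\Psi(u)$. Inside each cell $u$ does not depend on $x$, and therefore
$$(u^2/2)_t+(u\F-\Psi(u))_x=u(u_t+\F_x)=0.$$
Since $(\beta-\alpha)F(\alpha,\beta)=\Psi(\beta)-\Psi(\alpha)$, the jump of $u\F-\Psi(u)$ at $x=(j+1)h$ is $-\ep_{j+1/2}(u_{j+1}-u_j)^2/h$. Integration by parts in each cell gives \eqref{test}. The same computation on $[0,t]$ with $V=1$ gives \eqref{balance}. Finally, by convexity of the square,
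$$\iint e_v^2\le\int_0^T\sum_jh\,\ep_{j+1/2}^2\frac{(u_{j+1}-u_j)^2}{h^2}\,dt\le\ep_h^\ast\,\mu(Q).\qedhere$$
\end{proof}

\subsection{Hamilton-Jacobi equation for primitive}

Define
$$U(t,x)=U^h(t,x):=\int_0^xu(0,y)\,dy-\int_0^t\F(s,x)\,ds.$$
This is a Lipschitz function on $Q$, with a Lipschitz constant depending on $h$. It satisfies
\begin{equation}\label{HJh}
U_x=u,\qquad U_t+f(U_x)=-e\qquad\mbox{a.e.}
\end{equation}

\begin{Lemma}\label{equi}
The functions $U^h$ are uniformly bounded and equicontinuous on $Q$.
\end{Lemma}

\begin{proof}
By \eqref{balance}, $|U(t,x)-U(t,y)|\le C_0|x-y|^{1/2}$. By \eqref{pointwise}, $|U_t|\le Ca^2+|e_v|$, so Lemma \ref{energy} gives $\|U(t)-U(s)\|_{L^1}\le C_0|t-s|^{1/2}$. Averaging over an interval of length $r\le1$ that contains $x$, we get
$$|U(t,x)-U(s,x)|\le C_0\big(r^{1/2}+r^{-1}|t-s|^{1/2}\big).$$
This proves equicontinuity. Boundedness follows, because $|U(0,\cdot)|\le\|u_0\|_{L^1}$.
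\end{proof}

Convexity enters through the next inequality. For $v,p\in\R$, put
\begin{align*}
&f(v|p):=f(v)-f(p)-f'(p)(v-p),\qquad q(v|p):=\int_p^v(s-p)f'(s)\,ds,\\
&J(v,p):=(v-p)\,q(v|p)-\tfrac12(v-p)^2\big(f(v)-f(p)\big).
\end{align*}

\begin{Lemma}\label{quartic}
We have $J(v,p)\ge\frac{c_0}{12}(v-p)^4$. Consequently, for every $z\in\R$,
$$J(v,p)+\tfrac12(v-p)^2z\ge\frac{c_0}{24}(v-p)^4-\frac{3}{2c_0}z^2.$$
\end{Lemma}

\begin{proof}
With $n:=(v+p)/2$,
$$J(v,p)=(v-p)\int_p^v(s-n)\big(f'(s)-f'(n)\big)\,ds,$$
and the integrand is at least $c_0(s-n)^2$. The second claim follows from Young's inequality.
\end{proof}

If we take $V=U$ in \eqref{test}, the integrand on the left is $J(u,0)+\frac12u^2e$. This gives $\iint u^4\le C_0(1+\Theta_h(2))$. For constant viscosity, however, the energy only yields $\Theta_h(2)\le C_0h/\ep$. This is not small at any fixed cell Reynolds number. The next two subsections lower the exponent $2$ slightly.

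\subsection{Lipschitz truncation of primitive}

Let $\mathcal M$ be the centered Hardy-Littlewood maximal operator on $\R^2$. We use two standard facts (see \cite{AF}, \cite{EG}). First, every Lipschitz function $W$ satisfies
\begin{equation}\label{maxpt}
|W(z)-W(z')|\le C|z-z'|\big(\mathcal M|\nabla W|(z)+\mathcal M|\nabla W|(z')\big)
\end{equation}
for all $z,z'$. Second, $|\{\mathcal Mg>1\}|\le C\|g\|_{L^1}$.

For doubly periodic $g$, the second fact holds with both sides taken over one period cell, with the same absolute constant. To see this, first restrict the radii in $\mathcal M$ to a bounded range, apply the inequality on squares of growing size, and then remove the restriction.

For $\lambda\ge1$, set
$$S(\lambda):=\lambda\iint_{\{a>\lambda\}}a^3.$$

\begin{Lemma}\label{trunc}
For each $\lambda\ge1$, there are a Lipschitz function $V$ on $Q$ and a measurable set $B$ with $\{a>\lambda\}\subset B\subset Q$ such that:
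\begin{enumerate}
\item $|V|\le\max_Q|U|$, $|V_x|\le C\lambda$ and $|V_t|\le C\lambda^2$.
\item $V=U$ on $Q\setminus B$. In particular, $V_x=u$ and $V_t=-f(u)-e$ a.e. on $Q\setminus B$.
\item It holds that
$$\iint_B\big(\lambda^4+\lambda^2a^2+\lambda a^3+\lambda a|e|\big)\le C\Big(S(\lambda)+\iint e_v^2\Big).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Reflect $U,a,e_v$ evenly at $t=0$ and extend them with period $2T$ in $t$. Regard them as doubly periodic functions of $z=(\lambda t,x)\in\R^2$. By \eqref{pointwise} and \eqref{HJh},
$$|\nabla_zU|\le C\lambda X,\qquad X:=\max\Big\{1,\frac{a^2}{\lambda^2},\frac{|e_v|}{\lambda^2}\Big\}.$$
By \eqref{maxpt}, $U$ is Lipschitz in $z$ on the periodic set $G:=\{\mathcal MX\le2\}$, with a constant $\ell=C\lambda$. Extend it from $G$ by
$$z\mapsto\inf_{z'\in G}\big(U(z')+\ell|z-z'|\big),$$
and cut the result off at $\pm\max_Q|U|$. This defines a periodic function $V$; if $G$ is empty, take $V=0$. With $B:=(Q\setminus G)\cup\{a>\lambda\}$, the claims 1 and 2 hold.

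The complement of $G$ is contained in $\{\mathcal M(X-1)>1\}$, and
$$\lambda^4(X-1)\le\lambda a^3\mathbf 1_{\{a>\lambda\}}+e_v^2.$$
We apply the weak type inequality. The Jacobian of $(t,x)\mapsto z$ appears on both of its sides and cancels. Since also $\lambda^4|\{a>\lambda\}|\le S(\lambda)$, we obtain
$$\lambda^4|B|\le C\Big(S(\lambda)+\iint e_v^2\Big).$$
Finally, $|e|\le Ca^2+|e_v|$ shows that the integrand in the claim 3 is at most $C(\lambda^4+\lambda a^3\mathbf 1_{\{a>\lambda\}}+e_v^2)$.
\end{proof}

\subsection{Estimate of truncated fourth moment}

Define
$$E(\lambda):=\iint a^3\min\{a,\lambda\},\qquad D(\lambda):=\iint_{\{a\le\lambda\}}a^2\omega^2.$$
The function $E$ is nondecreasing and Lipschitz, and $\lambda E'(\lambda)=S(\lambda)$ a.e. The point of the next proof is that the error caused by truncation is a fixed multiple of this derivative.

\begin{Prop}\label{moment}
There is $\kappa\in(0,1]$, depending only on $c_0,c_1$, such that
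$$E(\lambda)\le C_0\big(1+\lambda^\kappa\,\Theta_h(2-\kappa)\big)\qquad\mbox{for all }\lambda\ge1.$$
\end{Prop}

\begin{proof}
Insert the function $V$ of Lemma \ref{trunc} into \eqref{test}. The right hand side is at most $C_0$, by \eqref{balance} and Lemma \ref{equi}.

On $B$, the absolute value of the integrand is at most $C(\lambda^2a^2+\lambda a^3+\lambda a|e|)$. On $Q\setminus B$, the integrand equals $J(u,0)+\frac12u^2e$. There we have $a\le\lambda$ and $e^2\le C(a^2\omega^2+e_v^2)$. Hence Lemmas \ref{energy}, \ref{quartic} and \ref{trunc} give
$$\iint_{Q\setminus B}u^4\le C_0+C\big(S(\lambda)+D(\lambda)\big).$$
The same bound holds with $a^4$ in place of $u^4$, because $a\le1+|f'(0)|+3|u|+\omega$ and $\omega^4\le4a^2\omega^2$. The contribution of $B$ to $E(\lambda)$ is at most $\iint_B\lambda a^3$, which is bounded in Lemma \ref{trunc}. Therefore there is $C_\ast\ge1$, depending only on $c_0,c_1$, with
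$$E(\lambda)\le C_0+C_\ast\big(S(\lambda)+D(\lambda)\big).$$

Set $\kappa:=1/C_\ast$. For a.e. $\lambda\ge1$,
$$\big(\lambda^{-\kappa}E(\lambda)\big)'=\lambda^{-\kappa-1}\big(S(\lambda)-\kappa E(\lambda)\big)\ge-\lambda^{-\kappa-1}\big(\kappa C_0+D(\lambda)\big).$$
For fixed $h$, the function $E$ is bounded. We may thus integrate from $\lambda$ to $\infty$, and Fubini's theorem gives
$$\lambda^{-\kappa}E(\lambda)\le C_0\lambda^{-\kappa}+\int_\lambda^\infty s^{-\kappa-1}D(s)\,ds\le C_0\lambda^{-\kappa}+\frac1\kappa\iint a^{2-\kappa}\omega^2.$$
The assertion follows from \eqref{aTheta}.
\end{proof}

From now on, $\kappa$ is the constant of Proposition \ref{moment}.

\section{Limit of vanishing mesh size}

We now let $h\to0$ and show that the scheme converges under the single condition
\begin{equation}\label{crit}
\Theta_h(2-\kappa)\to0,
\end{equation}
which is assumed throughout this section.

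We use the following classical facts \cite{CL}, \cite{Evans}, \cite{Daf}. The problem
\begin{equation}\label{HJ}
\bU_t+f(\bU_x)=0\quad\mbox{in }(0,T)\times\T,\qquad\bU(0,x)=\int_0^xu_0(y)\,dy
\end{equation}
has exactly one viscosity solution in $C(Q)$. This solution is Lipschitz, satisfies the equation a.e., and $\bU_x$ is the entropy solution $\bu$ of \eqref{CL}. Moreover, $\bu\in L^\infty(Q)\cap C([0,T];L^2(\T))$.

\subsection{Choice of truncation level}

\begin{Lemma}\label{level}
There are levels $\lambda=\lambda_h\to\infty$ for which the corresponding $V=V^h$ and $B=B_h$ of Lemma \ref{trunc} satisfy, as $h\to0$:
\begin{enumerate}
\item $\iint_B(\lambda^4+\lambda^2a^2+\lambda a^3+\lambda a|e|)\to0$.
\item $\iint_{Q\setminus B}e^2\to0$ and $\iint|e|\to0$.
\item $\max_Q|V^h-U^h|\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\Lambda:=(\Theta_h(2-\kappa)+h)^{-1/2}$. Then $\Lambda\to\infty$ and $\Lambda^\kappa\Theta_h(2-\kappa)\to0$. By Proposition \ref{moment},
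$$\int_{\sqrt\Lambda}^\Lambda S(\lambda)\frac{d\lambda}{\lambda}\le E(\Lambda)\le C_0.$$
Hence we can choose $\lambda\in[\sqrt\Lambda,\Lambda]$ with $S(\lambda)\le C_0/\log\Lambda$. The claim 1 follows from Lemmas \ref{energy} and \ref{trunc}.

By \eqref{aTheta}, $D(\lambda)\le C_0\Lambda^\kappa\Theta_h(2-\kappa)\to0$. This gives the first limit in the claim 2. The second follows from the first and the claim 1.

For small $h$ we have $|B|\le\lambda^{-4}$. Given $(t,x)\in Q$, the set of points $(t',x')\in Q$ with $|t'-t|\le\lambda^{-5/2}$ and $|x'-x|\le\lambda^{-3/2}$ has area at least $2\lambda^{-4}$. It therefore contains a point outside $B$, where $V=U$. On this set $V$ varies by at most $C\lambda^{-1/2}$. The variation of $U$ on it tends to $0$ uniformly, by Lemma \ref{equi}. This proves the claim 3.
\end{proof}

\subsection{Convergence of primitive}

\begin{Prop}\label{HJlimit}
The functions $U^h$ converge to $\bU$ uniformly on $Q$.
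\end{Prop}

\begin{proof}
By Lemma \ref{equi}, it is enough to show that every uniform subsequential limit $W$ of $U^h$ is a viscosity solution of \eqref{HJ}. The initial condition follows from (A2).

We begin with the subsolution property. Let $\varrho\ge0$ be a smooth mollifier in $(t,x)$. By \eqref{HJh} and Jensen's inequality,
$$(U^h\ast\varrho)_t+f\big((U^h\ast\varrho)_x\big)\le-e\ast\varrho$$
wherever the convolutions are defined. Since $e\to0$ in $L^1$, the function $W\ast\varrho$ is a classical subsolution. As the support of $\varrho$ shrinks, $W\ast\varrho\to W$ locally uniformly. Hence $W$ is a viscosity subsolution.

Suppose that $W$ is not a supersolution. Then there are a smooth function $\phi$, a number $\theta>0$ and a closed disk $O\subset(0,T)\times\T$ with center $z_0$ such that
$$(W-\phi)(z_0)=0,\qquad W-\phi>0\ \mbox{ on }O\setminus\{z_0\},$$
and
$$r:=\phi_t+f(\phi_x)\le-\theta\quad\mbox{on }O.$$
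Set $p:=\phi_x$ and $w:=u^h-p$. Below, $K$ denotes constants that are independent of $h$ and of the parameter $\delta$ introduced next.

Fix $\delta>0$ with $2\delta<\min_{\partial O}(W-\phi)$. Define
$$\psi:=\max\{\delta+\phi-V^h,0\}\ \mbox{ in }O,\qquad\psi:=0\ \mbox{ outside }O,\qquad\Omega:=\{\psi>0\}.$$
For small $h$, Lemma \ref{level} gives $|V^h-W|<\delta/2$. Then $\psi$ is Lipschitz and $0\le\psi\le2\delta$. Moreover, $\Omega$ contains $O\cap\{W-\phi<\delta/2\}$, so that
\begin{equation}\label{Omega}
\liminf_{h\to0}|\Omega|>0.
\end{equation}
Almost everywhere on $\Omega\setminus B$ we have
\begin{equation}\label{dpsi}
\psi_x=-w,\qquad\psi_t=r+f(u)-f(p)+e.
\end{equation}
On $B$ we have $|\psi_x|\le K\lambda$ and $|\psi_t|\le K\lambda^2$. Outside $\Omega$, the gradient of $\psi$ vanishes a.e.

Lemma \ref{energy} states that $(u^2/2)_t+(q(u)+ue)_x=-\mu$. Combine this with $u_t+(f(u)+e)_x=0$ and $p_t+f(p)_x=r_x$. Since $q(u|p)=q(u)-q(p)-p(f(u)-f(p))$, we obtain, in the sense of distributions,
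$$\Big(\frac{w^2}{2}\Big)_t+\big(q(u|p)+we\big)_x=-\mu-p_x\big(f(u|p)+e\big)-r_xw.$$
Test this identity with $\psi\ge0$. Using $\mu\ge0$, $0\le f(u|p)\le c_1w^2/2$ and $\iint|e|\to0$, we find
\begin{equation}\label{rel}
\iint_\Omega\Big\{\psi_t\frac{w^2}{2}+\psi_x\big(q(u|p)+we\big)\Big\}\ge-K\delta\iint_\Omega(1+w^2)-o(1).
\end{equation}
On $\Omega\cap B$, the absolute value of the integrand on the left is at most $K(\lambda^2a^2+\lambda a^3+\lambda a|e|)$. By Lemma \ref{level}, this part of the integral tends to $0$, and so does $\iint_{\Omega\cap B}(1+w^2)$. On $\Omega\setminus B$, by \eqref{dpsi} and Lemma \ref{quartic}, the integrand equals
$$\frac r2w^2-J(u,p)-\frac12w^2e\le-\frac\theta2w^2+\frac{3}{2c_0}e^2.$$
Thus \eqref{rel} and the claim 2 of Lemma \ref{level} give
$$\frac\theta2\iint_\Omega w^2\le K\delta\iint_\Omega(1+w^2)+o(1).$$
If $\delta$ is small enough, we conclude that
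\begin{equation}\label{wsmall}
\iint_\Omega w^2\le K\delta|\Omega|+o(1).
\end{equation}

On the other hand, $\psi$ has compact support in $(0,T)\times\T$, so that
$$\iint\big\{\psi_t+f'(p)\psi_x+f''(p)p_x\psi\big\}=0.$$
By \eqref{dpsi}, $\psi_t+f'(p)\psi_x=r+f(u|p)+e$ on $\Omega\setminus B$. The contribution of $B$ is at most $K\lambda^2|B|=o(1)$. Together with \eqref{wsmall}, this yields
$$\theta|\Omega|\le\frac{c_1}{2}\iint_\Omega w^2+K\delta|\Omega|+o(1)\le K\delta|\Omega|+o(1).$$
For $K\delta<\theta$, this contradicts \eqref{Omega}.
\end{proof}

\subsection{Strong convergence}

\begin{Thm}\label{criterion}
Assume (A1)--(A3) and \eqref{crit}. Then the following hold as $h\to0$:
\begin{enumerate}
\item $u^h\to\bu$ in $C([0,T];L^2(\T))$ and in $L^3(Q)$.
\item The numerical dissipation $\mu$ converges to the exact dissipation $-(\bu^2/2)_t-q(\bu)_x$ in the sense of distributions on $(0,T)\times\T$.
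\item If in addition $\Theta_h(2)\to0$, then $u^h\to\bu$ in $L^4(Q)$.
\end{enumerate}
\end{Thm}

\begin{proof}
1. By Proposition \ref{HJlimit} and \eqref{balance}, $u^h(t)\to\bu(t)$ weakly in $L^2(\T)$, uniformly in $t$. Integrating \eqref{HJh} and \eqref{HJ} over $Q$, we see that $\iint f(u^h)\to\iint f(\bu)$. Hence
$$\frac{c_0}{2}\iint(u^h-\bu)^2\le\iint\big\{f(u^h)-f(\bu)-f'(\bu)(u^h-\bu)\big\}\to0.$$
For each fixed $\lambda\ge1$, Proposition \ref{moment} gives
$$\limsup_{h\to0}\iint_{\{a>\lambda\}}a^3\le\frac{C_0}{\lambda}.$$
So $|u^h|^3$ is uniformly integrable, and $u^h\to\bu$ in $L^3(Q)$.

The functions $t\mapsto\|u^h(t)\|_{L^2}$ are nonincreasing. They converge in $L^2(0,T)$, and at $t=0$, to the continuous function $\|\bu(t)\|_{L^2}$. Fix a small $\tau>0$. For $t\le\tau$, compare $\|u^h(t)\|_{L^2}$ with its value at $0$. For $t>\tau$, compare it with its average over $(t-\tau,t)$. Letting $h\to0$ and then $\tau\to0$, we get
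$$\limsup_{h\to0}\,\sup_t\big(\|u^h(t)\|^2_{L^2}-\|\bu(t)\|^2_{L^2}\big)\le0.$$
Since $\{\bu(t)\}_{0\le t\le T}$ is compact in $L^2(\T)$, weak convergence gives $\int_\T(u^h-\bu)\bu\,dx\to0$ uniformly in $t$. Expanding $\|u^h(t)-\bu(t)\|_{L^2}^2$, we obtain convergence in $C([0,T];L^2)$.

2. By the claim 1 and continuity of translations, $a$ is bounded in $L^3$ and $\omega\to0$ in $L^3$. Therefore
$$\iint|u^he|\le C\|a\|_{L^3}^2\|\omega\|_{L^3}+\|u^h\|_{L^2}\|e_v\|_{L^2}\to0.$$
We also have $q(u^h)\to q(\bu)$ in $L^1$. Now pass to the limit in \eqref{test}.

3. In this case $\iint e^2\to0$. By \eqref{test} with $V=U^h$ and Lemma \ref{quartic}, $u^h$ is bounded in $L^4$. Hence $\iint(u^h)^2|e|\to0$.

Next take $V=U^h-\bU$ in \eqref{test}. The right hand side tends to $0$ by Proposition \ref{HJlimit}. The left hand side is
$$\iint\Big\{J(u^h,0)+\frac12(u^h)^2e\Big\}-\iint\Big\{-f(\bu)\frac{(u^h)^2}{2}+\bu\big(q(u^h)+u^he\big)\Big\},$$
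and the second integral tends to $\iint J(\bu,0)$. Thus the nonnegative functions $J(u^h,0)$ converge to $J(\bu,0)$ in measure, and their integrals converge as well. By Scheff\'e's lemma they converge in $L^1$. Lemma \ref{quartic} then shows that $(u^h)^4$ is uniformly integrable, which proves the claim.
\end{proof}

\section{Threshold of viscosity}

We apply Theorem \ref{criterion} to two choices of the viscosity, under (A1) and (A2). The normalization of $u_0$ and $f$ is no longer imposed. In both cases $\ep_{j+1/2}$ is a locally Lipschitz function of $(u_j,u_{j+1})$. The scheme therefore has a unique global solution, and \eqref{balance} gives
\begin{equation}\label{crude}
\max_{j,t}|u_j(t)|\le h^{-1/2}\|u_0\|_{L^2},\qquad\mu(Q)\le\tfrac12\|u_0\|_{L^2}^2.
\end{equation}

The negative statements concern solutions that lose energy:
\begin{enumerate}
\item[(D)] $\|\bu(t)\|_{L^2}<\|u_0\|_{L^2}$ for some $t\le T$.
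\end{enumerate}
This holds for every nonconstant $u_0$ once $T$ is large. Indeed, Oleinik's inequality $\bu_x\le1/(c_0t)$ \cite{Daf} and periodicity give $|\bu(t,\cdot)-m|\le1/(c_0t)$, where $m$ is the mean of $u_0$.

\begin{Lemma}\label{nodiss}
If (D) holds and $\mu(Q)\to0$ along a sequence $h\to0$, then $u^h$ does not converge to $\bu$ in $L^2(Q)$ along this sequence.
\end{Lemma}

\begin{proof}
By \eqref{balance}, $\|u^h(t)\|_{L^2}\to\|u_0\|_{L^2}$ uniformly in $t$. Convergence in $L^2(Q)$ would give $\|\bu(t)\|_{L^2}=\|u_0\|_{L^2}$ for a.e. $t$. By continuity this would hold for all $t$, contrary to (D).
\end{proof}

\subsection{Constant viscosity}

\begin{Thm}\label{constant}
Let $u^h$ be given by the scheme \eqref{scheme0} with $\ep=\ep(h)>0$ and $\ep\to0$.
\begin{enumerate}
\item If $\ep/h^{1+\kappa/2}\to\infty$, then $u^h\to\bu$ in $C([0,T];L^2(\T))$ and in $L^3(Q)$. In particular, this holds for $\ep=\nu h$ with any $\nu>0$.
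\item The same conclusion holds if $\ep/h^2\to\infty$ and $u^h$ is bounded in $L^p(Q)$ for some $p>4-\kappa$.
\item If (D) holds and $\ep/h^2$ is bounded along a sequence $h\to0$, then $u^h$ does not converge to $\bu$ in $L^2(Q)$ along this sequence.
\end{enumerate}
\end{Thm}

\begin{proof}
Condition (A3) holds for small $h$. By the definition of $\mu$,
\begin{equation}\label{muconst}
\mu(Q)=\frac{\ep}{h^2}\,\Theta_h(0).
\end{equation}

1. By \eqref{crude} and \eqref{muconst},
$$\Theta_h(2-\kappa)\le C_0h^{-1+\kappa/2}\,\Theta_h(0)\le C_0\frac{h^{1+\kappa/2}}{\ep}\to0.$$
Theorem \ref{criterion} applies.

2. Put $b_j:=1+|u_j|+|u_{j+1}|$, and split the sum in \eqref{Theta} according to whether $b_j\le R$ or $b_j>R$. Since $|u_{j+1}-u_j|\le b_j$, we get
$$\Theta_h(2-\kappa)\le C_0R^{2-\kappa}\frac{h^2}{\ep}+R^{4-\kappa-p}\int_0^T\sum_jh\,b_j^p\,dt.$$
The last integral is bounded. Letting $h\to0$ and then $R\to\infty$ gives \eqref{crit}.

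3. Suppose that $u^h\to\bu$ in $L^2(Q)$. Continuity of translations gives
$$\Theta_h(0)=\|u^h(\cdot,\cdot+h)-u^h\|_{L^2(Q)}^2\to0.$$
By \eqref{muconst}, $\mu(Q)\to0$. This contradicts Lemma \ref{nodiss}.
\end{proof}

\subsection{Amplitude dependent viscosity}

Fix any $R>0$ and take
\begin{equation}\label{safeguard}
\ep_{j+1/2}:=\ep\,\max\Big\{1,\frac{u_j^2+u_{j+1}^2}{R^2}\Big\}.
\end{equation}
As long as $|u^h|\le R/\sqrt2$, this is exactly the scheme \eqref{scheme0}.

\begin{Thm}\label{sharp}
Let $u^h$ be given by \eqref{scheme} and \eqref{safeguard}, with $\ep=\ep(h)>0$ and $\ep/h\to0$.
\begin{enumerate}
\item If $\ep/h^2\to\infty$, then $u^h\to\bu$ in $C([0,T];L^2(\T))$ and in $L^4(Q)$.
\item If (D) holds and $u^h\to\bu$ in $L^4(Q)$, then $\ep/h^2\to\infty$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{crude}, $\ep_h^\ast\le\ep\max\{1,2\|u_0\|_{L^2}^2/(R^2h)\}\to0$, so (A3) holds for small $h$. The coefficient \eqref{safeguard} is comparable to $\ep(1+|u_j|+|u_{j+1}|)^2$. Hence there is $C_R\ge1$, depending only on $R$, such that
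\begin{equation}\label{muvar}
C_R^{-1}\frac{\ep}{h^2}\,\Theta_h(2)\le\mu(Q)\le C_R\frac{\ep}{h^2}\,\Theta_h(2).
\end{equation}

1. By \eqref{crude} and \eqref{muvar}, $\Theta_h(2-\kappa)\le\Theta_h(2)\to0$. The claims 1 and 3 of Theorem \ref{criterion} apply.

2. Convergence in $L^4(Q)$ and H\"older's inequality give
$$\Theta_h(2)\le\big(T^{1/4}+2\|u^h\|_{L^4(Q)}\big)^2\,\|u^h(\cdot,\cdot+h)-u^h\|_{L^4(Q)}^2\to0.$$
If $\ep/h^2$ were bounded along a subsequence, \eqref{muvar} would give $\mu(Q)\to0$ along it. This contradicts Lemma \ref{nodiss}.
\end{proof}

For example, $\ep=h^2\log(1/h)$ is admissible in Theorem \ref{sharp}. The cell Reynolds number is then of order $1/(h\log(1/h))$, and the scheme converges to the entropy solution for every bounded initial datum.

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

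\bibitem{CF} N. Chatterjee and U. S. Fjordholm, Convergence of second-order, entropy stable methods for multi-dimensional conservation laws, ESAIM Math. Model. Numer. Anal. 54 (2020), 1415--1428.

\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen, Uniform stability of oscillatory shocks for KdV-Burgers equation, arXiv:2602.22652.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi equations, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{CM} M. G. Crandall and A. Majda, Monotone difference approximations for scalar conservation laws, Math. Comp. 34 (1980), 1--21.

\bibitem{Daf} C. M. Dafermos, Hyperbolic Conservation Laws in Continuum Physics, 4th ed., Springer, 2016.

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. 62 (2004), 687--700.

\bibitem{Evans} L. C. Evans, Partial Differential Equations, 2nd ed., Amer. Math. Soc., 2010.

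\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013), 1477--1504.

\bibitem{GL} J. Goodman and P. D. Lax, On dispersive difference schemes. I, Comm. Pure Appl. Math. 41 (1988), 591--613.

\bibitem{HL} B. T. Hayes and P. G. LeFloch, Nonclassical shocks and kinetic relations: finite difference schemes, SIAM J. Numer. Anal. 35 (1998), 2169--2194.

\bibitem{JS} C. Johnson and A. Szepessy, On the convergence of a finite element method for a nonlinear hyperbolic conservation law, Math. Comp. 49 (1987), 427--444.

\bibitem{JSH} C. Johnson, A. Szepessy and P. Hansbo, On the convergence of shock-capturing streamline diffusion finite element methods for hyperbolic conservation laws, Math. Comp. 54 (1990), 107--129.

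\bibitem{KL} J. Kinnunen and J. L. Lewis, Very weak solutions of parabolic systems of $p$-Laplacian type, Ark. Mat. 40 (2002), 105--132.

\bibitem{Lax} P. D. Lax, On dispersive difference schemes, Physica D 18 (1986), 250--254.

\bibitem{Lewis} J. L. Lewis, On very weak solutions of certain elliptic systems, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{Osher} S. Osher, Riemann solvers, the entropy condition, and difference approximations, SIAM J. Numer. Anal. 21 (1984), 217--235.

\bibitem{Panov} E. Yu. Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, Math. Notes 55 (1994), 517--525.

\bibitem{PR} B. Perthame and L. Ryzhik, Moderate dispersion in conservation laws with convex fluxes, Commun. Math. Sci. 5 (2007), 473--484.

\bibitem{Sch} M. E. Schonbek, Convergence of solutions to nonlinear dispersive equations, Comm. Partial Differential Equations 7 (1982), 959--1000.

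\bibitem{T1} E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws. I, Math. Comp. 49 (1987), 91--103.

\bibitem{T2} E. Tadmor, Entropy stability theory for difference approximations of nonlinear conservation laws and related time-dependent problems, Acta Numer. 12 (2003), 451--512.

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{WS} Y. Wei and C.-W. Shu, A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws, arXiv:2609.04687.

\bibitem{ZK} N. J. Zabusky and M. D. Kruskal, Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states, Phys. Rev. Lett. 15 (1965), 240--243.

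\end{thebibliography}

\end{document}
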